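# Exact Photon Rings in Warped Throats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric optics ties the photon ring of a black hole to its quasinormal modes (QNMs), but usually only at large angular momentum, close to the ring, or after many orbits. Kapec, Lupsasca and Strominger established this asymptotic correspondence in self-dual warped AdS$_3$. We make it exact for scalar waves, both there and in near-horizon throats of any dimension, including that of near-extreme Kerr. An explicit invertible transform turns geometric optics amplitudes into exact outgoing waves. It shows that the QNMs of the exterior photon shell are complete after a sharply determined time. It also promotes the emergent $\mathsf{SL}(2,\mathbb R)$ of the eikonal spectrum to an exact symmetry algebra, whose generators are rational in the isometries but cannot be polynomial in them. The dilation relating successive images becomes exact at every winding number. Finally, we sum all the resonances of warped AdS$_3$ and show that its boundary response function is singular precisely on the photon subrings. The last result extends to warped AdS$_3$ black holes away from extremality.

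## 1 Introduction

A black hole reveals its unstably bound light rays in two ways. They stack the images of a source into a sequence of ever thinner subrings [1], and they set the frequencies and damping rates of the short-wavelength QNMs. If the black hole has a holographic dual, its QNMs are the Ruelle resonances of a thermal state, which must therefore know about the photon ring. Hadar, Kapec, Lupsasca and Strominger [2] sharpened this idea with two emergent symmetries. The first, $\mathsf{SL}(2,\mathbb R)_{\rm QN}$, generates overtones near the ring. The second, $\mathsf{SL}(2,\mathbb R)_{\rm PR}$, contains a dilation that takes each subring to the next.

Kapec, Lupsasca and Strominger [3] tested this picture in self-dual warped AdS$_3$, which also has an isometry group $\mathsf{SL}(2,\mathbb R)_{\rm ISO}$. They matched geometric optics to the eikonal limit of the exact QNMs, using a second photon orbit behind the horizon for half of the spectrum. They found that the ladder operators of $\mathsf{SL}(2,\mathbb R)_{\rm QN}$ act like squares of isometries near the ring, and left open whether a deeper relation exists. From a match of frequencies, they argued that the dual theory should encode the ring.

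Later work has extended this analysis in several directions. Chen, Hou and Hu [4] rebuilt the isometries from the near-ring oscillators at leading eikonal order. The near-ring limit was identified with a Penrose limit [5, 6], and in Schwarzschild the oscillator expansion has been carried to eighteenth order [7]. Detournay et al. [8] extended the eikonal matching to the full warped black hole. Uniform asymptotic image laws have been found for near-extreme Kerr [9]. Separately, winding light rays are known to produce singularities of two-point functions in AdS–Schwarzschild [10, 11] and Schwarzschild [12, 13]. All of these treatments rest on asymptotic expansions. How much of the correspondence survives when no limit is taken?

In this paper, we show that in a throat all three parts of it have exact versions: the wavefunctions, the overtone symmetry and the dilation.

In section 2, we construct a bijection between geometric optics amplitudes and exact outgoing waves, valid for every harmonic and throughout the exterior. The eikonal and near-ring wavefunctions of [3] are two limits of it, and we bound the error of the first for all overtones. We find the exact region in which the QNM expansion of initial data converges, and see that the interior orbit never contributes. We then answer the question of [3] by expressing an exact $\mathsf{SL}(2,\mathbb R)_{\rm QN}$ in terms of $\mathsf{SL}(2,\mathbb R)_{\rm ISO}$.

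In section 3, we solve the lens equation for a source at the boundary. Its images are exactly self-similar.

In section 4, we show that the overtones excited by a flash add up to a single geometric optics wave. Summing over angular momenta then gives a boundary correlator whose singularities are exactly the subrings of section 3. Appendix A contains two technical arguments. Appendices B and C extend the result on singularities to higher dimensions and to the black holes of [8].

Several of our tools are standard and are credited where they appear. We treat only scalar fields, and we do not construct a microscopic dual. Our holographic conclusion assumes the usual identification of the bulk response with a retarded correlator.

## 2 Warped throats

In this section, we solve the wave equation in terms of data on the critical light rays. We consider metrics of the near-horizon form [14]

$$
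ds^2=N(y)\,\frac{-dT^2+dx^2}{\sinh^2x}+g_{AB}(y)\left(dy^A+k^A\coth x\,dT\right)\left(dy^B+k^B\coth x\,dT\right).\tag{2.1}
$$

Here $(\Sigma,g)$ is a compact Riemannian manifold and $k$ is a Killing field of $g$ that preserves $N>0$. The boundary is at $x=0$, the horizon is at $x=\infty$, and $T=2\pi T_Ht$. Besides $k$, there are Killing fields

$$
L_0=-\partial_T,\qquad L_\pm=e^{\pm T}\left(-\cosh x\,\partial_T\mp\sinh x\,\partial_x+\sinh x\,k\right),\tag{2.2}
$$

which generate $\mathsf{SL}(2,\mathbb R)_{\rm ISO}$.

The throat of near-extreme Kerr (near-NHEK) has $\Sigma=S^2$. Self-dual warped AdS$_3$ of unit radius has $\Sigma=S^1$, $N=1$, $g=\Lambda^2d\phi^2$ and $k=\partial_\phi$. In that case we take $\Lambda>1$ and write

$$
\Omega=\sqrt{1-\Lambda^{-2}},\qquad \gamma=2\pi/\Omega\tag{2.3}
$$

for the angular speed of the bound orbit and its Lyapunov exponent per orbit [3].

### 2.1 The photon shell

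A light ray conserves $H=-p_T$, $q=k^Ap_A$ and $s^2=q^2-Ng^{AB}p_Ap_B$. These Poisson commute, and the null condition reads

$$
\mathcal C\equiv p_x^2-(H+q\coth x)^2+\frac{q^2-s^2}{\sinh^2x}=0.\tag{2.4}
$$

The Killing fields $L_\pm$ supply two more charges, whose product follows from (2.4):

$$
\ell_\pm=e^{\pm T}\left(X\mp p_x\sinh x\right),\qquad X=H\cosh x+q\sinh x,\qquad \ell_+\ell_-=H^2-s^2.\tag{2.5}
$$

Hence $2X=\ell_+e^{-T}+\ell_-e^{T}$, so $X$ moves exactly like an inverted oscillator. A ray is bound only if $\ell_\pm=0$. For future-directed rays, which have $H+q\coth x>0$, this gives

$$
\text{PHOTON SHELL:}\qquad 0<s<q,\qquad H=-s,\qquad \tanh\tilde x=s/q.\tag{2.6}
$$

In warped AdS$_3$, $q=p_\phi$ and $s=\Omega q$. This is the outer orbit of [3], up to the overall sign of the momentum.

The rays that peel away from the shell have $H=-s$ and $\ell_+=0$. They are labeled by

$$
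u=\frac{\ell_-}{H-s}=e^{-T}\left(\cosh x-\frac qs\sinh x\right),\tag{2.7}
$$

and a ray with $u>0$ reaches the boundary at $T=-\log u$. Geometric optics on this congruence builds approximate solutions by multiplying a seed wave by an amplitude $f(u)$. The choice $f=u^n$ gives the eikonal overtones of [3].

### 2.2 Quasinormal modes from exact geometric optics

Let $(\nabla^2-\mu^2)\Phi=0$. Following [15], set $\Phi=\psi(T,x)Y(y)$ with

$$
kY=iqY,\qquad DY\equiv\left(-\nabla_AN\nabla^A+\mu^2N\right)Y=\lambda Y.
$$

We assume $D\ge-\frac14$, which holds whenever $\mu^2\ge0$. The wave equation becomes

$$
\sinh^2x\left[\partial_x^2-(\partial_T-iq\coth x)^2\right]\psi=\lambda\psi.\tag{2.8}
$$

Its boundary falloffs are $x^h$ and $x^{1-h}$, where $h(h-1)=\lambda-q^2$. The harmonics that correspond to the shell (2.6) have

$$
h=\tfrac12-i\nu,\qquad \nu=\operatorname{sign}(q)\sqrt{q^2-\lambda-\tfrac14}\in\mathbb R,\tag{2.9}
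$$

and for them $x^h$ is the outgoing wave. For the other harmonics we take the root $h\ge\frac12$. In warped AdS$_3$, $q=m$ and $\nu^2=\Omega^2m^2-\mu^2-\frac14$.

Now define

$$
U=e^{-T+x},\quad V=e^{-T-x},\quad a=h+iq,\quad b=h-iq,\quad \psi=\psi_0\chi,\quad \psi_0=e^{iqx}(U-V)^h.
$$

The factor $\psi_0$ is the fundamental QNM. Using $\coth x=(U+V)/(U-V)$ and $\sinh^2x=(U-V)^2/4UV$, equation (2.8) becomes the Euler–Poisson–Darboux equation

$$
(U-V)\chi_{UV}-b\chi_U+a\chi_V=0.\tag{2.10}
$$

We call a solution *outgoing* if $\chi$ is smooth up to the boundary $U=V$. The outgoing solutions are in one-to-one correspondence with smooth amplitudes $f(u)$, through

$$
\text{EXACT GEOMETRIC OPTICS:}\qquad \chi=\mathcal Pf\equiv\frac{\Gamma(2h)}{\Gamma(a)\Gamma(b)}\int_0^1dv\,v^{a-1}(1-v)^{b-1}f\big(vU+(1-v)V\big),\tag{2.11}
$$

with inverse $f(u)=\chi(u,u)$. This holds on the whole exterior, and also on any region $U\le U_0$.

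To see this, note first that the integral converges, since $\operatorname{Re}a=\operatorname{Re}b\ge\frac12$. Denote it by $\langle f\rangle$, so that $\langle1\rangle=1$. An integration by parts gives

$$
(U-V)\chi_{UV}=\big\langle v(1-v)\,\partial_vf'\big\rangle=\big\langle[bv-a(1-v)]f'\big\rangle=b\chi_U-a\chi_V.
$$

Thus $\mathcal Pf$ is an outgoing solution with boundary value $f$. Appendix A shows that there is no other.

The integral (2.11) is Poisson's classical solution of (2.10) [16]. It is also a charged version of bulk reconstruction in AdS$_2$ [17], and a similar transform relates classical and quantum resonances on hyperbolic manifolds [18]. Its use here is that $f$ is the amplitude on the critical congruence (2.7), as we verify in section 2.3.

On $\chi$, the isometries act as $L_+=\partial_U+\partial_V$, $L_0=U\partial_U+V\partial_V+h$ and $L_-=U^2\partial_U+V^2\partial_V+aU+bV$. They preserve outgoing solutions. Setting $U=V$ gives their action on amplitudes:

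$$
L_+=\partial_u,\qquad L_0=u\partial_u+h,\qquad L_-=u^2\partial_u+2hu.\tag{2.12}
$$

The amplitudes $u^n$ therefore map onto the known highest-weight tower of QNMs [3, 19],

$$
\psi_n=\psi_0M_n,\qquad M_n=\mathcal Pu^n,\qquad \omega_n=-i(h+n).\tag{2.13}
$$

Each $M_n$ is a polynomial in $U$ and $V$, so it is regular on the future horizon $V=0$. Expanding the integrand of (2.11) binomially, we find

$$
\sum_{n\ge0}\frac{(2h)_n}{n!}M_n\,\zeta^n=(1-\zeta U)^{-a}(1-\zeta V)^{-b},\qquad|\zeta|U<1.\tag{2.14}
$$

### 2.3 The eikonal and near-ring limits

The first polynomial is $M_1=\bar u\equiv e^{-T}\left[\cosh x+(iq/h)\sinh x\right]$. It tends to (2.7) in the eikonal limit, where $h\approx-is$. Differentiating (2.14) in $\zeta$ and comparing coefficients gives

$$
M_{n+1}-\bar uM_n=\frac{n}{2h+n}\left[(U+V-\bar u)M_n-UVM_{n-1}\right].\tag{2.15}
$$

Geometric optics amounts to dropping the right side, and we can bound the resulting error. Let $R=\max(U,|\bar u|)$ and $B_n=\prod_{j<n}(1+2j/|h|)$. Suppose that $|M_j-\bar u^j|\le(B_j-1)R^j$ for $j\le n$. Since $|2h+n|\ge2|h|$, the right side of (2.15) is at most $(2n/|h|)B_nR^{n+1}$ in modulus, so the same bound holds for $j=n+1$. By induction,

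$$
|M_n-\bar u^n|\le\left(e^{n(n-1)/|h|}-1\right)R^n\tag{2.16}
$$

for every overtone, every harmonic and every exterior point. In particular, the error is small compared with $R^n$ whenever $n^2\ll|h|$.

Near the ring $\bar u$ is small, and the last term of (2.15) matters. Set $\varsigma=e^{-T}/\sqrt{2h}$ and $\hat M_n=M_n/\varsigma^n$, and take the eikonal limit with $z=\bar u/\varsigma$ fixed. Then (2.15) becomes $\hat M_{n+1}=z\hat M_n-n\hat M_{n-1}+O(|h|^{-1/2})$, which is the Hermite recursion. Thus, at fixed $n$,

$$
M_n=\varsigma^n\left[\mathrm{He}_n(z)+O(|h|^{-1/2})\right].\tag{2.17}
$$

In warped AdS$_3$, $z\approx-\sqrt{2h/(\Lambda^2-1)}\,(x-\tilde x)$. Together with the Gaussian phase of $\psi_0$, (2.17) reproduces the parabolic cylinder functions of [3].

### 2.4 Completeness of the quasinormal modes

Next, we evolve initial data in a fixed harmonic. On the ingoing null surface $U=U_0$, prescribe $\chi=g(V)$, where $g\ne0$ is smooth with compact support in $(0,U_0)$. Let $V_1$ be the smallest point of the support and put $\hat g=(U_0-V)^{2h-1}g$.

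We use the fractional integrals $I^c\hat g(u)=\Gamma(c)^{-1}\int_u^\infty(V-u)^{c-1}\hat g(V)\,dV$. These extend to all complex $c$, and obey $I^cI^{c'}=I^{c+c'}$ and $I^0=1$. At $U=U_0$, (2.11) is the Abel equation

$$
\hat g=\frac{\Gamma(2h)}{\Gamma(b)}\,I^a\left[(U_0-u)_+^{b-1}f\right].
$$

Its unique solution is

$$
f(u)=\frac{\Gamma(b)}{\Gamma(2h)}(U_0-u)^{1-b}\,I^{-a}\hat g(u).\tag{2.18}
$$

This function is smooth and vanishes near $U_0$. The data therefore have exactly one outgoing evolution to the future region $U\le U_0$.

For $u<V_1$ no continuation in $a$ is needed, and

$$
f(u)=\frac{\Gamma(b)\,(U_0-u)^{1-b}}{\Gamma(2h)\Gamma(-a)}\int\frac{\hat g(V)\,dV}{(V-u)^{a+1}}\equiv\sum_{n\ge0}f_nu^n\tag{2.19}
$$

is holomorphic for $|u|<V_1$. If $U<V_1$, this series converges uniformly on $[V,U]$, so we may apply $\mathcal P$ term by term. In terms of $T$ and $x$, the result is

$$
\text{RINGDOWN:}\qquad \psi=\sum_{n\ge0}f_n\psi_n\qquad\text{for}\qquad T-x>\max_{\operatorname{supp}g}\,(T'+x').\tag{2.20}
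$$

There is no remainder and no tail. The region begins with the reflection off the boundary of the last outgoing characteristic from the data.

This region cannot be enlarged. When $\nu$ is real, Appendix A shows that the series diverges wherever $U>V_1$, for every such $g$. Similar thresholds are known for the Pöschl–Teller potential [20] and for a massless neutral correlator in AdS$_2$ [21].

Reference [3] also lists a second branch $\omega=-i(1-h+n)$, associated with the photon orbit behind the horizon. The two branches belong to different boundary conditions [8]. Equation (2.20) shows that the exterior branch alone is complete for outgoing waves. In section 4, the second branch will appear as the zeros of the response.

### 2.5 $\mathsf{SL}(2,\mathbb R)_{\rm QN}$ away from the ring

Because $\mathcal P$ is a bijection, the operators

$$
A_+=\mathcal P\,\partial_u\,\mathcal P^{-1},\qquad A_-=\mathcal P\,u\,\mathcal P^{-1},\qquad[A_+,A_-]=1,\tag{2.21}
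$$

map exact outgoing solutions to exact outgoing solutions. On the QNMs, $A_+\psi_n=n\psi_{n-1}$ and $A_-\psi_n=\psi_{n+1}$. In the limit (2.17), they become $\varsigma^{-1}\partial_z$ and $\varsigma(z-\partial_z)$. Up to normalization, these are the near-ring oscillators of [3] with the fundamental mode factored out. The exact version of $\mathsf{SL}(2,\mathbb R)_{\rm QN}$ is therefore the algebra

$$
K_\pm=\tfrac12A_\pm^2,\qquad K_0=\tfrac12\left(A_-A_++\tfrac12\right),\qquad[K_0,K_\pm]=\mp K_\pm,\qquad[K_+,K_-]=2K_0.\tag{2.22}
$$

The even and odd overtones form representations of weights $\frac14$ and $\frac34$, for every harmonic.

Equation (2.12) now reads

$$
L_+=A_+,\qquad L_0=A_-A_++h,\qquad L_-=A_-^2A_++2hA_-.\tag{2.23}
$$

This is the Dyson–Maleev form that [4] found at leading order near the ring. Here it is an identity for the true Killing fields, and it can be inverted:

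$$
A_-\psi=L_-(L_0+h)^{-1}\psi=L_-\int_0^\infty d\tau\,e^{-h\tau}\,\psi(T+\tau,x).\tag{2.24}
$$

The integral converges whenever $f$ is bounded near $u=0$, which includes all the solutions of section 2.4. To check (2.24), note that a time translation sends $f(u)$ to $e^{-h\tau}f(e^{-\tau}u)$. The integral thus has amplitude $u^{-2h}\int_0^u\xi^{2h-1}f(\xi)\,d\xi$, and $L_-=u^{2-2h}\partial_uu^{2h}$ turns this into $uf$.

Squaring (2.24), we obtain the relation sought in [3]:

$$
K_+=\tfrac12L_+^2,\qquad K_0=\tfrac12\left(L_0-h+\tfrac12\right),\qquad K_-=\tfrac12L_-^2\,\frac{1}{(L_0+h)(L_0+h+1)}.\tag{2.25}
$$

For $n\ll|h|$ the denominator is nearly constant. This is why the emergent generators looked like squares of isometries.

The denominator cannot be avoided. Suppose that polynomials in the isometries gave an $\mathfrak{sl}_2$ whose ladder operators shift $n$ by two. Using the Casimir, we could write them on the tower as $K_+=p(L_0)L_+^2$ and $K_-=L_-^2r(L_0)$, with nonzero polynomials $p$ and $r$. Then $K_+K_-\psi_n=Q(n)\psi_n$, where the polynomial $Q$ is divisible by $(n+1)(n+2)(n+2h)(n+2h+1)$. The eigenvalue $Q(n)-Q(n-2)$ of $2K_0$ would have degree at least three. But $[K_0,K_-]=K_-$ forces it to be linear, which is a contradiction.

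## 3 Exact self-similarity of the photon ring

In this section, we follow the light emitted by a flash at the boundary and show that its images are related by an exact dilation.

### 3.1 The lens equation

Consider a ray with $0<s<q$ that enters at $T=0$. There $p_x\sinh x\to s$, so $\ell_\pm=H\mp s$, and (2.5) gives the whole trajectory:

$$
H=\frac{q\sinh x-s\sinh T}{\cosh T-\cosh x},\qquad p_x\sinh x=H\sinh T+s\cosh T.\tag{3.1}
$$

The ray obeys $x<T$, and it returns to the boundary at the time for which $H=-s\coth(T/2)$, if there is one.

At fixed $T$, the $x$-derivative of the first expression has the sign of $q(\cosh T\cosh x-1)-s\sinh T\sinh x$. This is positive because $q>s$ and $\cosh(T-x)>1$. So $H$ increases from $-s\coth(T/2)$ to $\infty$ as $x$ runs over $(0,T)$. These are exactly the energies of the rays that have not yet returned. For given $(q,s)$, each point with $T>x$ is therefore reached by one ray.

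Define

$$
\sigma=\log\frac{\cosh T-\cosh x}{\sinh x},\qquad \rho=\log\frac{\sinh\frac12(T+x)}{\sinh\frac12(T-x)}.\tag{3.2}
$$

Differentiating and comparing with (3.1), we find $s\,d\sigma+q\,d\rho=-H\,dT+p_x\,dx$. Hence $s\sigma+q\rho$ is the Hamilton–Jacobi function of these rays.

Under the flow of the constraint (2.4), the point in $T^*\Sigma$ follows the commuting flows of $s$ and $q$ at rates $\partial_s\mathcal C$ and $\partial_q\mathcal C$. Differentiating the Hamilton–Jacobi equation in $s$ and $q$ shows that these rates are $-\dot\sigma$ and $-\dot\rho$. The angular motion is thus the flow of $-s$ for a time $\Delta\sigma$, combined with the flow of $-q$ for a time $\Delta\rho$.

It remains to find the initial values. The ray crosses $x=\epsilon\ll1$ at $T\approx q\epsilon/s$. There $\sigma\approx\log2\epsilon-\partial_sF$ and $\rho\approx-\partial_qF$, where

$$
F(q,s)=2s\log2s+(q-s)\log(q-s)-(q+s)\log(q+s)\tag{3.3}
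$$

is homogeneous of degree one. The term $\log2\epsilon$ is a spiraling near the boundary that does not depend on $H$, and we absorb it into the definition of the entry point. The map from the entry point to the position in $T^*\Sigma$ at $(T,x)$ is then the time-one flow of $-W$, where

$$
W=s\sigma+q\rho+F(q,s).\tag{3.4}
$$

In warped AdS$_3$, the entry angle is $\lim_{x\to0}(\phi+\Omega\log2x)$. Setting it to zero gives

$$
\text{LENS EQUATION:}\qquad S\equiv\phi+\Omega\sigma+\rho+F(1,\Omega)=2\pi w,\qquad w\in\mathbb Z.\tag{3.5}
$$

### 3.2 Successive images

As the observer approaches the boundary, $\rho\to0$ and $\sigma+\log2x\to\sigma_b$, where

$$
\sigma_b=2\log\left(2\sinh\frac T2\right).\tag{3.6}
$$

We again absorb the logarithm, now into the exit point. On the photon shell, time evolution is generated by $H=-s$. So in any throat, a ray that returns after a time $T$ has moved on $\Sigma$ exactly as a bound ray does in a time $\sigma_b$, up to the fixed map generated by $F$. This is true even for rays that never come near the shell.

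In warped AdS$_3$ the exit angle is $\phi_b=\lim_{x\to0}(\phi-\Omega\log2x)$, and the lens equation becomes

$$
S_b\equiv\phi_b+\Omega\sigma_b+F(1,\Omega)=2\pi w.\tag{3.7}
$$

There is one image for each integer $w$. (Those with $w\to-\infty$ stay near the boundary and accumulate at $T=0$.) Since $H^2-s^2=4s^2e^{-\sigma_b}$, the arrival times and energies at fixed $q$ obey

$$
\sinh\frac{T_{w+1}}2=e^{\gamma/2}\sinh\frac{T_w}2,\qquad H_{w+1}^2-s^2=e^{-\gamma}\left(H_w^2-s^2\right)\qquad\text{for all }w.\tag{3.8}
$$

The construction of $\mathsf{SL}(2,\mathbb R)_{\rm PR}$ in [2, 3] starts from $H+s$ and its conjugate time $\mathcal T$. On returning rays we may use instead the canonical pair $H^2-s^2$ and $\mathcal T/2H$. The new dilation generator is $-\mathcal T(H+s)(H-s)/2H$, which approaches the old one at the shell. By (3.8), its flow by an amount $\gamma$ takes the impact parameter of each image to that of the next, with no limit $w\to\infty$.

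Reference [3] quotes this step as $2\gamma$. The winding used there accounts for one leg of the trajectory, whereas a returning ray has two.

## 4 Sum over Ruelle resonances = sum over photon subrings

We now replace the rays of section 3 by waves. The definitions (3.2) are equivalent to $e^\sigma=(1-U)(1-V)/(U-V)$ and $e^\rho=e^x(1-V)/(1-U)$. Setting $\zeta=1$ in (2.14) therefore gives, for $T>x$,

$$
\psi^{\rm flash}\equiv C\sum_{n\ge0}\frac{(2h)_n}{n!}\,\psi_n=C\,e^{-h\sigma+iq\rho},\qquad C=\frac{\Gamma(h-iq)}{\Gamma(2h-1)\Gamma(1-h-iq)}.\tag{4.1}
$$

At fixed harmonic, this is the known bulk-to-boundary propagator of a charged field on AdS$_2$ (see [22]). What matters for us is its relation to section 3. For real $\nu$, its phase $\nu\sigma+q\rho$ is the Hamilton–Jacobi function with $s=\nu$. Its amplitude $e^{-\sigma/2}$ solves the transport equation, which is the imaginary part of (2.8). The entire overtone tower thus adds up to one geometric optics wave, with no corrections.

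To confirm that (4.1) describes a unit flash, take $\nu$ real and nonzero, and extend $\psi^{\rm flash}$ by zero to $T<x$. It remains a solution, because (2.10) holds for $p(U)(1-V)^{-b}$ whenever $(1-U)p'=ap$, as is true for $p=(1-U)_+^{-a}$. Its Fourier transform is Euler's hypergeometric integral,

$$
\int dT\,e^{i\omega T}\psi^{\rm flash}=Ce^{i(\omega+q)x}\left(1-e^{-2x}\right)^h\int_0^1dU\,U^{h-i\omega-1}(1-U)^{-a}\left(1-e^{-2x}U\right)^{-b}.
$$

This is ingoing at the horizon. By Gauss's connection formula, it behaves near the boundary as

$$
(2x)^{1-h}+\mathcal G(\omega)\,(2x)^h,\qquad \mathcal G(\omega)=C\,\Gamma(1-2h)\frac{\Gamma(h-i\omega)}{\Gamma(1-h-i\omega)}.\tag{4.2}
$$

The incoming amplitude is therefore $\delta(T)$, and $\mathcal G$ is the response function familiar from Kerr/CFT [23]. Its poles are the frequencies (2.13). Its zeros are the second branch of [3], which thus consists of waves that fall in from the boundary without reflection.

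Reading off the coefficient of $(2x)^h$ in (4.1), the response at $T>0$ is $Ce^{-h\sigma_b}$. We use the same expression, by continuation in $h$, for the remaining harmonics. In warped AdS$_3$ there are only finitely many of these, and the full correlator is

$$
G(T,\phi_b)=\frac1{2\pi}\sum_{m\in\mathbb Z}C_m\,e^{-h_m\sigma_b+im\phi_b}.\tag{4.3}
$$

To locate its singularities, we use Stirling's formula. As $y\to+\infty$,

$$
\Gamma(\tfrac12-iy)\sim\sqrt{2\pi}\,e^{-\pi y/2-i(y\log y-y)},\qquad\Gamma(-iy)\sim y^{-1/2}e^{i\pi/4}\,\Gamma(\tfrac12-iy).
$$

The three Gamma functions in $C$ have $y=q+\nu$, $2\nu$ and $q-\nu$. The real exponentials cancel, leaving

$$
C=\sqrt{\nu/\pi}\;e^{-i\pi/4}\,e^{iF(q,\nu)}\left[1+O(1/q)\right].\tag{4.4}
$$

This holds, with a full asymptotic series, when $\nu/q$ stays in a compact subset of $(0,1)$. The phase is the same function (3.3) that we found from the geodesics.

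In warped AdS$_3$, $\nu=\Omega m+O(1/m)$. The terms of (4.3) with large positive $m$ are therefore

$$
C_me^{-h_m\sigma_b+im\phi_b}=\sqrt{\frac\Omega\pi}\,(-im)^{1/2}e^{-\sigma_b/2}e^{imS_b}\left[1+\sum_{j=1}^{J-1}\frac{c_j(\sigma_b)}{m^j}+O(m^{-J})\right],\tag{4.5}
$$

where the $c_j$ are polynomials. The terms with $m<0$ are the complex conjugates.

Each series $\sum_{m>0}m^{1/2-j}e^{imS_b}$ is smooth away from $S_b\in2\pi\mathbb Z$, and the sum of the remainders has as many derivatives as we wish when $J$ is large. Hence $G$ is smooth off the curves (3.7). For the leading term we use Poisson summation, together with the fact that $(-im)^{1/2}$ is the Fourier transform of $(-S_b)_+^{-3/2}/\Gamma(-\frac12)$. We conclude that for $T>0$,

$$
\text{SUBRINGS:}\qquad G=-\frac{\sqrt\Omega}{4\pi\sinh(T/2)}\sum_{w\in\mathbb Z}\left(2\pi w-S_b\right)_+^{-3/2}+\dots,\tag{4.6}
$$

where the omitted terms are one derivative smoother and are singular only on the same curves. The correlator is singular on every subring and nowhere else. The same argument applies to (4.1) at any bulk point with $T>x$, with $S$ and $\sigma$ in place of $S_b$ and $\sigma_b$.

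The dilation of section 3 also acts exactly on the waves. It translates $\sigma_b$, so by (4.3) its eigenvalues are given by the highest weights $h_m$ of $\mathsf{SL}(2,\mathbb R)_{\rm ISO}$. Since $h(h-1)=\mu^2-\Omega^2m^2$, the correlator obeys

$$
\left(\partial_{\sigma_b}^2+\partial_{\sigma_b}-\Omega^2\partial_{\phi_b}^2-\mu^2\right)G=0.\tag{4.7}
$$

This is a damped wave equation on a circle, whose propagation speed is that of the bound orbit. For $\mu^2=-\frac14$ we have $\nu=\Omega m$ exactly. The whole correlator, including its smooth part, is then self-similar:

$$
G(\sigma_b+\gamma,\phi_b)=e^{-\gamma/2}\,G(\sigma_b,\phi_b).\tag{4.8}
$$

The factor $e^{-h\sigma_b}=(2\sinh\frac T2)^{-2h}$ is the form that conformal symmetry dictates for the thermal correlator of a primary of weight $h$. Any dual theory with primaries of weights $h_m$ must therefore obey (4.7), whatever its microscopic details. If it also reproduces the coefficients $C_m$, its correlator contains the exact arrival time of every image of the flash.

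## Appendix A: Uniqueness and divergence

**Uniqueness of outgoing solutions.** Let $\chi$ be outgoing with $\chi(u,u)=0$, and set $Z=U-V$. By (2.10), the Taylor coefficients in $\chi\sim\sum_j\chi_j(V)Z^j$ obey

$$
(j+1)(j+2h)\,\chi_{j+1}=(j+a)\,\chi_j'.
$$

Since $\operatorname{Re}h>0$, they all vanish. On any compact triangle $0<V_0\le V\le U\le U_0$, the quantity $E_J=\sup Z^{-J}\max(|\chi_U|,|\chi_V|)$ is then finite for every $J$.

Now integrate $\partial_V\chi_U=\partial_U\chi_V=(b\chi_U-a\chi_V)/Z$ from the boundary, along lines of constant $U$ or $V$. These lines stay in the triangle, so $E_J\le(|a|+|b|)E_J/J$. Taking $J>|a|+|b|$ gives $E_J=0$, and hence $\chi=0$.

**Divergence outside the region (2.20).** Let $\nu$ be real, so that $\operatorname{Re}a=\frac12$ and $a\notin\mathbb Z$. The integral in (2.19) is holomorphic off $[V_1,\infty)$. Its jump across the real axis is a nonzero multiple of $\sin(\pi a)$ times the convolution $u_+^{-a-1}*\hat g$.

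If the series (2.19) had radius of convergence larger than $V_1$, this jump would vanish for $u<V_1+\delta$, for some $\delta>0$. Convolving with $u_+^{a-1}$ would give $\hat g=0$ there, contradicting the definition of $V_1$. So $\limsup|f_n|^{1/n}=1/V_1$.

For $V<U$, the nearest singularity of (2.14) is at $\zeta=1/U$. Darboux's method then gives

$$
M_n\sim\frac{\Gamma(2h)}{\Gamma(a)}\,n^{-b}\,(1-V/U)^{-b}\,U^n.
$$

Thus $\limsup|f_nM_n|^{1/n}=U/V_1$, and the QNM series diverges for $U>V_1$.

## Appendix B: Subrings in higher dimensions

Here we extend the result of section 4 to a general $\Sigma$, and in particular to near-NHEK. We use two standard facts about pseudodifferential operators on a compact manifold [24, 25].

1. Let $P_1,P_2$ be commuting self-adjoint operators of order one, with $P_1^2+P_2^2$ elliptic, and let $\beta$ be a classical symbol on $\mathbb R^2$. Then $\beta(P_1,P_2)$ is pseudodifferential. Its principal symbol is the leading part of $\beta$, evaluated on the principal symbols of the $P_i$.
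2. Let $\hat W$ be self-adjoint of order one, with homogeneous principal symbol $W$. Then $e^{i\hat W}$ transports wavefront sets by the time-one Hamiltonian flow of $-W$.

Take $P_1=-ik$ and $P_2=(D+1)^{1/2}$, whose principal symbols are $q$ and $\sqrt{q^2-s^2}$. The photon shell corresponds to the cone $P_1>P_2>0$. Let the flash have an angular profile $j(y)$ whose harmonics lie in a closed subcone.

On a slightly larger cone, $\nu=(P_1^2-P_2^2+\frac34)^{1/2}$ differs from $s=(P_1^2-P_2^2)^{1/2}$ by a symbol of order $-1$. By (4.4), we can write there

$$
Ce^{-h\sigma_b}=e^{iW_b}\beta,\qquad W_b=s\sigma_b+F(q,s),
$$

where $\beta$ is an elliptic classical symbol of order $\frac12$. Cut off $W_b$ and $\beta$ smoothly outside a conic neighborhood of the subcone. Up to a smooth function, the response at time $T>0$ is then $e^{i\hat W_b}\hat\beta j$.

By the first fact, $\hat\beta$ is elliptic on the wavefront set of $j$, and so preserves it. By the second, the wavefront set of the response is exactly the image of that of $j$ under the time-one flow of $-W_b$. This is the lens map of section 3. We make no claim about harmonics outside the photon shell cone or on its edges.

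## Appendix C: Warped AdS$_3$ black holes

The nonextremal black holes studied in [8] are obtained by unwrapping $\phi$ and identifying $(T,\phi)\sim(T+T_*,\phi+\phi_*)$. The constants $T_*$ and $\phi_*$ are positive, being proportional to the right and left temperatures [26].

On the covering space, $m$ is continuous. The response $G_{\rm cov}$ vanishes for $T<0$, and for $T>0$ it is (4.3) with the sum replaced by an integral. The black hole response is (4.2) restricted to the momenta allowed by the identification. Up to contact terms, its Fourier transform is the image sum

$$
G_{\rm BH}(T,\phi_b)=\sum_{w\in\mathbb Z}G_{\rm cov}(T+wT_*,\phi_b+w\phi_*).\tag{C.1}
$$

By (4.5), $G_{\rm cov}$ is singular for $T>0$ exactly on the curve $S_b=0$, where it has the form of the $w=0$ term of (4.6).

We must check that the infinite sum creates no new singularities. Take $\sigma_b\ge0$ and split the $m$-integral with a smooth cutoff. On bounded $m$, we have $|e^{-h\sigma_b}|\le e^{-\sigma_b/2}$. At large $|m|$, the integrand is $e^{-\sigma_b/2}e^{imS_b}$ times a symbol whose seminorms grow polynomially in $\sigma_b$. Integrating by parts in $m$ then bounds each derivative of $G_{\rm cov}$ in the region $|S_b|\ge1$ by $e^{-\sigma_b/2}$ times a polynomial in $\sigma_b$.

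Along the images with $T+wT_*>0$, both $\sigma_b$ and $S_b$ increase strictly with $w$ and eventually grow linearly. The tail of (C.1) therefore converges with all its derivatives. Moreover, at most one term is singular at a given point, so there are no cancellations. Away from the contact lines $T\in T_*\mathbb Z$, the singular support of $G_{\rm BH}$ is exactly

$$
\phi_b+w\phi_*+2\Omega\log\left(2\sinh\frac{T+wT_*}2\right)+F(1,\Omega)=0,\qquad T+wT_*>0.\tag{C.2}
$$

By (3.7), these are the curves on which the light rays of winding number $w$ return to the boundary.

## References

[1] M. D. Johnson et al., "Universal interferometric signatures of a black hole's photon ring," arXiv:1907.04329.

[2] S. Hadar, D. Kapec, A. Lupsasca and A. Strominger, "Holography of the photon ring," arXiv:2205.05064.

[3] D. Kapec, A. Lupsasca and A. Strominger, "Photon rings around warped black holes," arXiv:2211.01674.

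[4] B. Chen, Y. Hou and Z. Hu, "On emergent conformal symmetry near the photon ring," arXiv:2212.02958.

[5] K. Fransen, "Quasinormal modes from Penrose limits," arXiv:2301.06999.

[6] D. Kapec and A. Sheta, "pp-waves and the hidden symmetries of black hole quasinormal modes," arXiv:2412.08551.

[7] R. Ghosh, D. Pereñiguez, J. Redondo-Yuste and E. Berti, "Accurate black hole quasinormal modes, Regge poles, and greybody factors from light ring ladder symmetry," arXiv:2609.25228.

[8] S. Detournay, S. Kanuri, A. Lupsasca, P. Spindel, Q. Vandermiers and R. Wutte, "Photon rings in a holographic toy model," arXiv:2506.07989.

[9] S. Chowdhury, "Uniform strong-deflection lensing in near-extremal Kerr," arXiv:2610.02900.

[10] V. E. Hubeny, H. Liu and M. Rangamani, "Bulk-cone singularities & signatures of horizon formation in AdS/CFT," arXiv:hep-th/0610041.

[11] M. Dodelson, C. Iossa, R. Karlsson, A. Lupsasca and A. Zhiboedov, "Black hole bulk-cone singularities," arXiv:2310.15236.

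[12] S. R. Dolan and A. C. Ottewill, "Wave propagation and quasinormal mode excitation on Schwarzschild spacetime," arXiv:1106.4318.

[13] A. Sheta, "The stringy photon sphere," arXiv:2610.30426.

[14] H. K. Kunduri, J. Lucietti and H. S. Reall, "Near-horizon symmetries of extremal black holes," arXiv:0705.4214.

[15] M. Durkee and H. S. Reall, "Perturbations of near-horizon geometries and instabilities of Myers–Perry black holes," arXiv:1012.4805.

[16] G. Darboux, *Leçons sur la théorie générale des surfaces*, vol. II (Gauthier-Villars, 1889).

[17] A. Hamilton, D. Kabat, G. Lifschytz and D. A. Lowe, "Local bulk operators in AdS/CFT: a boundary view of horizons and locality," arXiv:hep-th/0506118.

[18] S. Dyatlov, F. Faure and C. Guillarmou, "Power spectrum of the geodesic flow on hyperbolic manifolds," arXiv:1403.0256.

[19] B. Chen and J. Long, "Hidden conformal symmetry and quasi-normal modes," arXiv:1009.1010.

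[20] H. R. Beyer, "On the completeness of the quasinormal modes of the Pöschl–Teller potential," arXiv:gr-qc/9803034.

[21] Y. Chen, V. Ivo and J. Maldacena, "Comments on the double cone wormhole," arXiv:2310.11617.

[22] S. E. Gralla and P. Zimmerman, "Scaling and universality in extremal black hole perturbations," arXiv:1804.04753.

[23] I. Bredberg, T. Hartman, W. Song and A. Strominger, "Black hole superradiance from Kerr/CFT," arXiv:0907.3477.

[24] R. S. Strichartz, "A functional calculus for elliptic pseudo-differential operators," Amer. J. Math. 94 (1972) 711.

[25] M. E. Taylor, *Pseudodifferential Operators* (Princeton University Press, 1981).

[26] D. Anninos, W. Li, M. Padi, W. Song and A. Strominger, "Warped AdS$_3$ black holes," arXiv:0807.3040.
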